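\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Fluctuations and blocking in many-server loss systems]{Fluctuations and Transient Blocking in Time-Varying Many-Server Loss Systems via a Concave Reflection Map}
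\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
This paper sharpens the fluid limit theorems of Wang and Chakraborty for nonstationary many-server loss systems. For the $G_t/G/n/(n+b_n)$ queue, with any buffer size and any distribution of positive service times, we bound the error of the fluid approximation at the optimal order $n^{-1/2}$, with Gaussian tails. We then identify the limit of the rescaled error. No condition is placed on how the fluid path meets the capacity boundary, and the Halfin--Whitt limit of the $G/GI/n/n$ queue is a special case. For Poisson arrivals and a fixed initial residual-time density, we prove that the acceptance probability converges strongly in $L^1$ weighted by the arrival rate, again for every service distribution and buffer size. Only weak convergence was known during overload. When service times have a density, the convergence holds at almost every time, and the number of free places has a geometric limit during overload.
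\end{abstract}
\maketitle

\section{Introduction}

The basic performance measure of a loss system is the probability that a customer arriving at time $t$ is turned away. With time-varying demand and non-exponential service there is in general no usable formula for it, and one turns to many-server limits. Such a limit is most useful when its error is known and when it describes individual times rather than time averages.

For unlimited waiting room, fluid and diffusion limits with general service are available \cite{KR,Reed,PR}. For loss systems, Kang \cite{Kang} obtained a fluid limit within a retrial model, and Chakraborty and Honnappa \cite{CH} studied the $M_t/G/n/n$ queue. Wang and Chakraborty \cite[Thms.~3.8 and 4.6]{WC1} proved functional strong laws for the $M_t/G/n/(n+b_n)$ queue when $G$ has a density and either $b_n=0$ or $b_n/n\to\beta>0$. They showed that the acceptance probability, multiplied by the arrival rate, converges weakly in $L^1$. In \cite{WC2} they extended the zero-buffer fluid limit to general arrivals through a Lipschitz Volterra--Skorokhod map. These results are laws of large numbers. The finer results that we know for loss systems rely on Markovian service: see Whitt \cite{Whitt} for diffusion limits, and Hunt and Kurtz \cite{HK} for the averaging of free capacity.

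\subsection{Overview of Approach and Key Insights.}
We write the queue as a deterministic map of its inputs and a service noise, as in \cite{Reed,PR,Kang,WC2}. Our unknown is the cumulative number of entries into service. It solves a fixed-point equation that is an infimum of affine expressions, so the map is concave as well as Lipschitz. Concavity gives a directional derivative at every fluid path. The use of such derivatives for time-varying queues goes back to Mandelbaum and Massey \cite{MM}. The noise is controlled through a decomposition of Krichagina and Puhalskii \cite{KP}.

Blocking is decided on the time scale $1/n$, which these estimates do not resolve. When $G$ has a density, we show that departures are locally Poisson. Without a density, departures can inherit the fine structure of earlier admissions, and we use two other arguments. For bounded buffers we compare the queue with a delayed copy of itself, borrowing from conservation laws \cite{Kru} the idea that $L^1$ stability and translation invariance give compactness. For growing buffers we approximate the queue by one of $e^{o(n)}$ systems without interaction.

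\subsection{Contributions.}
Throughout, $G$ is an arbitrary distribution on $(0,\infty)$. It may have atoms or infinite mean.

\step{(i) Rate of convergence.}
Theorem~\ref{thm:rate} is a finite-$n$ error bound for any arrival process, with constants that do not depend on the buffer. It implies the strong laws of \cite{WC1} and gives them the optimal rate $n^{-1/2}$, up to the error in the data (Corollary~\ref{cor:rate}).

\step{(ii) Diffusion limit.}
Theorem~\ref{thm:clt} identifies the limit of the rescaled error, a refinement proposed in \cite[Section~6]{WC1}. Corollary~\ref{cor:HW} extends Reed's Halfin--Whitt limit \cite{Reed} to zero and finite buffers.

\step{(iii) Acceptance probability.}
Let arrivals be Poisson with rate $n\la$, let $J^n_t$ be the number of free places, and let $w$ be the fluid acceptance function. Theorem~\ref{thm:L1} states that
\[
\int_0^T\bigl|\PP(J^n_t>0)-w(t)\bigr|\la(t)\,dt\to0 .
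\]
If $G$ has a density, Theorem~\ref{thm:geom} gives, for almost every $t$ with $\la(t)>0$,
\[
\PP(J^n_t\ge j)\to w(t)^j,\qquad j\ge1 .
\]
Both results assume that the initial residual service times, if any, have a density that does not depend on $n$. Under the weaker initial condition of \cite{WC1} both can fail (Remark~\ref{rk:counter}).

\subsection{Paper Organization.}
Section~\ref{sec:prelim} collects the tools and constructs the reflection map. Sections~\ref{sec:rate}, \ref{sec:clt} and \ref{sec:accept} prove (i), (ii) and (iii). Section~\ref{sec:concl} states what remains open.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Convolutions.}
Fix $T>0$. Let $\mathbb D$ be the space of c\`adl\`ag functions on $[0,T]$. We write $\|u\|_t=\sup_{s\le t}|u_s|$, using the maximum norm for vectors, and $\|\cdot\|_1$ for the norm of $L^1[0,T]$. Functions vanish at negative times. For a cumulative process $A$, we write $A(I)$ for its increment over an interval $I$. Constants $C$ may change from line to line.

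Let $\bar G=1-G$ and $G*u(t)=\int_{[0,t]}u(t-v)\,G(dv)$. The renewal function $U=\sum_{j\ge0}G^{*j}$ is finite because $G(0)=0$. For bounded Borel $u\ge0$ and constants $\alpha,C_0\ge0$,
\begin{equation}\label{eq:gronwall}
u\le\alpha+G*u\ \Longrightarrow\ u\le\alpha U,\qquad\qquad
u\le\alpha+C_0\,G*u\ \Longrightarrow\ \|u\|_T\le2e^{\theta T}\alpha,
\end{equation}
where $\theta>0$ satisfies $C_0\int e^{-\theta v}G(dv)\le1/2$. The first follows by iteration, and the second by bounding $\sup_te^{-\theta t}u(t)$.

\subsection{Probabilistic Tools.}
Let $V$ have law $G$, and let $H(x)=\int_{(0,x]}G(dv)/\bar G(v-)$. The process $\1_{\{V\le x\}}-H(V\wedge x)$ is a martingale in its own filtration, and its increment over $(x,x']$ has second moment at most $G(x')-G(x)$ \cite[Chaps.~1--2]{FH}. Since $H(x)\le1-\log\bar G(x-)$ and $\PP(\bar G(V-)\le u)\le u$,
\begin{equation}\label{eq:H}
\PP(H(V)>1+u)\le e^{-u},\qquad \int\bar G(x-)^{\gamma}H(dx)=\E\,\bar G(V-)^{\gamma-1}\le\frac1\gamma\quad(0<\gamma\le1).
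\end{equation}
In particular $\E H(V)\le1$. Besides Doob's inequalities, we use the following results.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item Martingale differences $\xi_j$ with conditional variances $v_j$ satisfy $\E(\sum\xi_j)^4\le C\,\E(\sum v_j)^2+C\sum\E\xi_j^4$ \cite[Thm.~2.12]{HH}.
\item If an array of martingale differences is bounded by constants tending to $0$, and $\sum v_j$ tends in probability to a constant $v$, then $\sum\xi_j\Rightarrow N(0,v)$ \cite[Cor.~3.1]{HH}.
\item A function of $j$ independent variables that changes by at most $\kappa$ when one variable changes exceeds its mean by $u$ with probability at most $e^{-2u^2/(j\kappa^2)}$ \cite{McD}.
\item The empirical distribution function of $j$ i.i.d.\ variables is at uniform distance more than $u$ from its mean with probability at most $2e^{-2ju^2}$ \cite{Massart}.
\item The Binomial$(j,p)$ and Poisson$(jp)$ laws are within $jp^2$ in total variation \cite{LeCam}.
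\end{enumerate}

\subsection{The Reflection Map.}
Given $z=(a,c,\beta)\in\mathbb D^2\times\R$, consider the system
\begin{equation}\label{eq:map}
y=c+G*K,\qquad L_t=\sup_{s\le t}\,(a_s-y_s-\beta)^+,\qquad K=\min\{a-L,\,y\}.
\end{equation}
For a solution, set
\[
\rho=1-y+K,\qquad\eta=a-L-K,\qquad D=y-c_0,\qquad\Gamma(z)=(\rho,\eta,D,K,L).
\]
For zero buffer, parts (i) and (ii) below are a variant of results in \cite{WC2}.

\begin{lemma}\label{lem:map}
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item The system \eqref{eq:map} has a unique c\`adl\`ag solution.
\item With $\Delta=2\|a-a'\|_T+\|c-c'\|_T+|\beta-\beta'|$, we have $\|\Gamma(z)-\Gamma(z')\|_T\le2U(T)\Delta$.
\item For every $t$, both $K_t$ and $y_t$ are concave functions of $z$.
\item If $a,c$ are continuous, $\min\{a_0,c_0\}=0$ and $\beta\ge0$, then $\Gamma(z)$ is continuous and $K_0=0$.
\end{enumerate}
\end{lemma}
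\begin{proof}
Eliminating $L$ turns \eqref{eq:map} into $K=\mathcal T_zK$, where
\[
(\mathcal T_zK)_t=\min\Bigl\{a_t,\ y_t,\ \inf_{s\le t}(a_t-a_s+y_s+\beta)\Bigr\},\qquad y=c+G*K .
\]
This operator preserves $\mathbb D$. With $u(t)=\|K-K'\|_t$ it satisfies
\begin{equation}\label{eq:contr}
\|\mathcal T_zK-\mathcal T_{z'}K'\|_t\le\Delta+G*u(t).
\end{equation}
Hence the iterates $K^{(j)}=\mathcal T_z^j0$ obey $\|K^{(j+1)}-K^{(j)}\|_T\le\|K^{(1)}\|_TG^{*j}(T)$, and converge uniformly to a solution. For two solutions, \eqref{eq:contr} and \eqref{eq:gronwall} give $u\le\Delta U$ and $G*u\le\Delta(U-1)$. Therefore $\|y-y'\|_T$ and $\|a-a'\|_T+\|L-L'\|_T$ are both at most $\Delta U(T)$. This proves (i) and (ii).

Convolution with $G$ and infima preserve concavity, so each $K^{(j)}_t$ is concave in $z$. This proves (iii). Under the hypotheses of (iv), $\mathcal T_z$ preserves the continuous functions vanishing at $0$, which proves (iv).
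\end{proof}

\section{Rate of Convergence to the Fluid Limit}\label{sec:rate}

\subsection{Setup.}
Let $S^n_t$ and $Q^n_t$ be the numbers in service and in the buffer. Put $N^n=S^n+Q^n$ and $J^n=n+b_n-N^n$. Let $A^n_t,D^n_t,K^n_t,L^n_t$ count the arrivals, departures, entries into service and losses in $(0,t]$. Let $D^{n,0}_t$ count the departures of customers who were in service at time $0$. A bar over a process denotes division by $n$.

\begin{assumption}\label{asm:gen}
The $n$-th system is a $G_t/G/n/(n+b_n)$ queue; namely,
\begin{enumerate}[label=\roman*.]
\item it has $n$ servers and $b_n\ge0$ waiting places, and no server idles while a customer waits;
\item arrivals that find the system full are lost, with departures processed first in case of ties;
\item the service times $V_1,V_2,\dots$, listed in order of entry after time $0$, are i.i.d.\ with law $G$ and independent of $\cg^n=\si(N^n_0,A^n,D^{n,0})$.
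\end{enumerate}
\end{assumption}

Let $\tau_j\in(0,\infty]$ be the time of the $j$-th entry. It is measurable with respect to $\ch_{j-1}=\cg^n\vee\si(V_1,\dots,V_{j-1})$. Define
\[
a^n=\bar Q^n_0+\bar A^n,\quad c^n=1-\bar S^n_0+\bar D^{n,0},\quad\beta_n=\frac{b_n}n,\quad
M^n_t=\sum_j\bigl(\1_{\{\tau_j+V_j\le t\}}-G(t-\tau_j)\bigr).
\]
Then
\begin{equation}\label{eq:rep}
\bar X^n:=(\bar S^n,\bar Q^n,\bar D^n,\bar K^n,\bar L^n)=\Gamma(a^n,c^n+\bar M^n,\beta_n).
\end{equation}
Indeed, $y^n:=c^n_0+\bar D^n$ equals $c^n+\bar M^n+G*\bar K^n$. Flow balance gives $1-\bar S^n=y^n-\bar K^n$ and $\bar Q^n=a^n-\bar L^n-\bar K^n$, and the minimum of these is $0$ by non-idling. Finally, $\bar J^n=y^n+\beta_n-a^n+\bar L^n\ge0$, and $L^n$ increases only when $J^n=0$. This is the supremum formula in \eqref{eq:map}.

\subsection{The Service Noise.}
Following \cite{KP}, put
\[
B_j(t)=\1_{\{\tau_j+V_j\le t\}}-H\bigl(V_j\wedge(t-\tau_j)^+\bigr),\qquad
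W_i(x)=\sum_{j\le i}\bigl(\1_{\{V_j\ge x\}}-\bar G(x-)\bigr).
\]
Since $G(u)=\int_{(0,u]}\bar G(x-)H(dx)$, and $\tau_j\le t-x$ if and only if $j\le K^n_{t-x}$, we have
\begin{equation}\label{eq:KP}
M^n=B^n+Y^n,\qquad B^n_t=\sum_jB_j(t),\qquad Y^n_t=\int W_{K^n_{t-x}}(x)\,H(dx).
\end{equation}

The $B_j$ have two martingale properties. First, for fixed $t$, the $B_j(t)$ are martingale differences for $(\ch_j)$. Second, each $B_j$ is a martingale in $t$ for the filtration generated by $\cg^n$ and the indicators $\1_{\{\tau_i\le t\}},\1_{\{\tau_i+V_i\le t\}}$, $i\ge1$. To check the latter, condition on $\cg^n$ and on all $V_i$ with $i\ne j$. Then $\tau_j$ is fixed, $V_j$ has law $G$, and the history up to $t$ is a function of $(\1_{\{\tau_j+V_j\le s\}})_{s\le t}$. So $B_j$ is a martingale in a larger filtration, and it is adapted to the stated one.

\begin{proposition}\label{prop:noise}
Let Assumption~\ref{asm:gen} hold, and let $\nu=na^n_T$. There is an absolute constant $C$ such that $\PP(\|M^n\|_T>u\sqrt\nu\mid\cg^n)\le Ce^{-u^2/C}$ for all $u\ge0$.
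\end{proposition}
\begin{proof}
Condition on $\cg^n$. Since $K^n_T\le\nu$, all sums may be restricted to $j\le\nu$, and
\[
\|Y^n\|_T\le Z:=\int\max_{i\le\nu}|W_i(x)|\,H(dx).
\]
Doob's inequality and \eqref{eq:H} give $\E Z\le2\sqrt\nu\int\bar G(x-)^{1/2}H(dx)\le4\sqrt\nu$.

Replacing $V_j$ by $V_j'$ changes $Z$ by at most $H(V_j)+H(V_j')$. Thus both $Z-\E Z$ and $B^n_T$ are sums of $\nu$ martingale differences $\xi_j$ with $|\xi_j|\le1+H(V_j)$. By \eqref{eq:H} there is an absolute $C_1\ge1$ such that, for $|\theta|\le1/2$,
\[
\E[e^{\theta\xi_j}\mid\ch_{j-1}]\le1+\theta^2\,\E[\xi_j^2e^{|\xi_j|/2}\mid\ch_{j-1}]\le e^{C_1\theta^2}.
\]
For $u\le\sqrt\nu$ take $\theta=u/(2C_1\sqrt\nu)$. Markov's inequality for $e^{\theta Z}$ and Doob's inequality for the submartingales $e^{\pm\theta B^n_t}$ yield
\[
\PP\bigl(\|M^n\|_T>(4+2u)\sqrt\nu\bigr)\le3e^{-u^2/(4C_1)}.
\]
For $u>\sqrt\nu$ this holds trivially, because $\|M^n\|_T\le\nu$.
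\end{proof}

\subsection{The Error Bound.}
\begin{theorem}\label{thm:rate}
Let Assumption~\ref{asm:gen} hold. Let $(a,c,\beta)\in\mathbb D^2\times\R$ and $X=\Gamma(a,c,\beta)$.
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item There is an absolute constant $C$ such that, for all $n\ge1$ and $u\ge0$, with probability at least $1-Ce^{-u^2/C}$,
\[
\|\bar X^n-X\|_T\le2U(T)\Bigl(2\|a^n-a\|_T+\|c^n-c\|_T+|\beta_n-\beta|+u\sqrt{a^n_T/n}\Bigr).
\]
\item If $(a^n,c^n,\beta_n)\to(a,c,\beta)$ uniformly, almost surely or in probability, then $\|\bar X^n-X\|_T\to0$ in the same sense.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (i) follows from \eqref{eq:rep}, Lemma~\ref{lem:map}(ii) and Proposition~\ref{prop:noise}. For (ii), take $u=n^{1/4}$ and use the Borel--Cantelli lemma.
\end{proof}

Now consider the data of \cite{WC1}. Arrivals are Poisson with locally integrable rate $n\la$, independent of the initial state. Given $N^n_0$, the initial residual service times are i.i.d.\ with law $F^n$. Let $r_0$ and $F$ be the limits of $\bar N^n_0$ and $F^n$, and set
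\begin{equation}\label{eq:data}
\Lambda_t=\int_0^t\la(s)\,ds,\qquad\rho_0=r_0\wedge1,\qquad a=(r_0-1)^++\Lambda,\qquad c=1-\rho_0(1-F).
\end{equation}

\begin{corollary}\label{cor:rate}
In this setting there is an absolute constant $C$ such that
\[
\E\|\bar X^n-X\|_T\le CU(T)\Bigl(\sqrt{\frac{1+\E\bar N^n_0+\Lambda_T}{n}}+\E|\bar N^n_0-r_0|+\|F^n-F\|_T+|\beta_n-\beta|\Bigr).
\]
If $\Lambda_T>0$, then $\liminf_n\sqrt n\,\E\|\bar X^n-X\|_T>0$.
\end{corollary}
\begin{proof}
Take expectations in Lemma~\ref{lem:map}(ii), using Proposition~\ref{prop:noise} for $M^n$, Doob's inequality for $\bar A^n-\Lambda$, and (P4) for $D^{n,0}$. For the lower bound, note that
\[
\bar S^n+\bar Q^n+\bar D^n+\bar L^n=\bar N^n_0+\bar A^n,\qquad\rho+\eta+D+L=r_0+\Lambda .
\]
Hence $6\|\bar X^n-X\|_T\ge|\bar A^n_T-\Lambda_T|$, and the central limit theorem applies.
\end{proof}

By uniqueness of limits, $(\rho,\eta,D)$ is the solution of the discontinuous Volterra equations of \cite{WC1} whenever the hypotheses of that paper hold.

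\section{Diffusion Limit for Loss Systems}\label{sec:clt}

\subsection{Setup.}
\begin{assumption}\label{asm:clt}
Let Assumption~\ref{asm:gen} hold. For some deterministic continuous $a,c$, let $\sqrt n(a^n-a,c^n-c)\Rightarrow(\hat a,\hat c)$ in $\mathbb D^2$, where the limit has continuous paths. Let $\sqrt n(\beta_n-\beta)\to\hat\beta\in\R$.
\end{assumption}

Let $X=\Gamma(a,c,\beta)$, with $y$ as in \eqref{eq:map}. Non-idling gives $\min\{a^n_0,c^n_0\}=0$, so Lemma~\ref{lem:map}(iv) shows that $X$ is continuous. By Theorem~\ref{thm:rate}, $\bar K^n\to K$ uniformly in probability. In particular $K$ is nondecreasing.

\begin{proposition}\label{prop:gauss}
Let Assumption~\ref{asm:clt} hold. Then $M^n/\sqrt n\Rightarrow\hat M$ jointly with the inputs. Here $\hat M$ is a continuous centered Gaussian process, independent of $(\hat a,\hat c)$, with
\[
\E\hat M_s\hat M_t=\int_0^sG(s-u)\bar G(t-u)\,dK_u,\qquad s\le t .
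\]
\end{proposition}
\begin{proof}
With probability tending to one, $K^n_T\le\nu:=\lceil n(a_T+1)\rceil$. We may therefore restrict all sums to $j\le\nu$.

\step{Finite-dimensional distributions.}
The summands of $M^n_t/\sqrt n$ are $(\ch_j)$-martingale differences bounded by $n^{-1/2}$. Their conditional covariances at times $s\le t$ add up to $\int_0^sG(s-u)\bar G(t-u)\,d\bar K^n_u$. The integrand has bounded variation, so this converges in probability to the stated covariance, and (P2) applies. It also applies conditionally on any events of $\cg^n$ whose probabilities stay bounded away from zero. This gives the independence.

\step{Tightness of $B^n/\sqrt n$.}
For $I=(s,t]$, Doob's inequality in time and (P1) in $j$ give
\[
\E\sup_{u\in I}|B^n_u-B^n_s|^4\le C\,\E\Bigl(\sum_{j\le\nu}\bigl(G(t-\tau_j)-G(s-\tau_j)\bigr)\Bigr)^2+C\nu .
\]
Divided by $n^2$, the right side tends to $C\,((G*K)(I))^2$, by bounded convergence. Since $G*K$ is continuous and nondecreasing, the sum of these limits over a partition of $[0,T]$ vanishes with the mesh. Hence $B^n/\sqrt n$ is tight with continuous limit points.

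\step{Tightness of $Y^n/\sqrt n$.}
Fix $\ep\in(0,1)$. For small $\delta$, with probability tending to one, $K^n$ increases by at most $\ep n$ on each interval of length $\delta$. On that event,
\[
\sup_{|t-s|\le\delta}|Y^n_t-Y^n_s|\le\int\max_{i,l\le\nu,\ |i-l|\le\ep n}|W_i(x)-W_l(x)|\,H(dx).
\]
Split the indices into at most $C/\ep$ blocks of length $\lceil\ep n\rceil$. For $n\ge1/\ep$, Doob's inequality and (P1) bound the fourth moment of the oscillation of $W_\cdot(x)$ on a block by $C\ep^2n^2\bar G(x-)$. The integrand therefore has mean at most $C(\ep n^2\bar G(x-))^{1/4}$. By \eqref{eq:H}, the integral has mean at most $C\ep^{1/4}\sqrt n$. As $\ep$ is arbitrary, $Y^n/\sqrt n$ is tight with continuous limit points.
\end{proof}

\subsection{The Limit Equations.}
Let $\Phi_t=\{s\le t:a_s-y_s-\beta=L_t\}$. These are the times $s\le t$ at which the fluid system is full and after which no fluid is lost up to $t$. The set is nonempty if $L_t>0$. With $\sup\emptyset=-\infty$, consider
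\begin{equation}\label{eq:lin}
\begin{gathered}
\hat y=\hat c+\hat M+G*\hat K,\qquad
\hat L_t=\begin{cases}\sup_{s\in\Phi_t}(\hat a_s-\hat y_s-\hat\beta),&L_t>0,\\
0\vee\sup_{s\in\Phi_t}(\hat a_s-\hat y_s-\hat\beta),&L_t=0,\end{cases}\\
\hat K_t=\begin{cases}\hat a_t-\hat L_t,&\rho_t<1,\\
\min\{\hat a_t-\hat L_t,\hat y_t\},&\rho_t=1,\ \eta_t=0,\\
\hat y_t,&\eta_t>0.\end{cases}
\end{gathered}
\end{equation}
Put $\hat X=(\hat K-\hat y,\ \hat a-\hat L-\hat K,\ \hat y-\hat c_0,\ \hat K,\ \hat L)$ and $\hat X^n=\sqrt n(\bar X^n-X)$.

\begin{theorem}\label{thm:clt}
Let Assumption~\ref{asm:clt} hold. Then
\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item Almost surely, \eqref{eq:lin} has a unique bounded Borel solution.
\item There are versions of $\hat X^n$ and $\hat X$ such that, almost surely, $\sup_n\|\hat X^n\|_T<\infty$ and $\hat X^n_t\to\hat X_t$ for every $t\in[0,T]$. In particular, $\hat X^n\Rightarrow\hat X$ in finite-dimensional distributions and in $L^p[0,T]$ for $1\le p<\infty$.
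\item For these versions, the convergence is uniform on every closed interval on which $\hat X$ is continuous.
\end{enumerate}
\end{theorem}
\begin{proof}
For two solutions, $u(t)=\|\hat K-\hat K'\|_t$ satisfies $u\le G*u$. Uniqueness follows from \eqref{eq:gronwall}.

Let $z=(a,c,\beta)$ and $\hat z=(\hat a,\hat c+\hat M,\hat\beta)$. By \eqref{eq:rep}, Proposition~\ref{prop:gauss} and Skorokhod's representation theorem, we may assume that $\bar X^n=\Gamma(z+\hat z^n/\sqrt n)$ with $\hat z^n\to\hat z$ uniformly, almost surely. Fix such a sample point. Define
\[
\hat X^{[\ep]}=\ep^{-1}\bigl(\Gamma(z+\ep\hat z)-\Gamma(z)\bigr),
\]
and define $\hat K^{[\ep]},\hat L^{[\ep]},\hat y^{[\ep]}$ in the same way. By Lemma~\ref{lem:map}(ii), these quotients are uniformly bounded and $\|\hat X^n-\hat X^{[1/\sqrt n]}\|_T\to0$. It remains to let $\ep\downarrow0$.

\step{Continuity of the quotients.}
Recall that $\min\{a^n_0,c^n_0\}=0$. Thus $\hat c_0=0$ if $a_0>0$, and $\hat a_0=0$ if $c_0>0$, and $\min\{\hat a_0,\hat c_0\}=0$ if $a_0=c_0=0$. Also $\hat M_0=0$, and $\hat\beta\ge0$ if $\beta=0$. So Lemma~\ref{lem:map}(iv) applies to $z+\ep\hat z$ for small $\ep$, and the quotients are continuous in $t$.

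\step{Passage to the limit.}
By concavity, $\hat K^{[\ep]}$ and $\hat y^{[\ep]}$ increase pointwise as $\ep\downarrow0$. Their limits $\hat K,\hat y$ are bounded and Borel, and satisfy the first equation of \eqref{eq:lin}. Next,
\[
\hat L^{[\ep]}_t=\max\Bigl\{-\frac{L_t}\ep,\ \max_{s\le t}h_\ep(s)\Bigr\},\qquad
h_\ep(s)=\hat a_s-\hat y^{[\ep]}_s-\hat\beta-\frac{L_t-(a_s-y_s-\beta)}\ep .
\]
The continuous functions $h_\ep$ decrease to a function $h$, equal to $\hat a-\hat y-\hat\beta$ on $\Phi_t$ and to $-\infty$ elsewhere. If the nested compact sets $\{h_\ep\ge x\}$ are all nonempty, then so is their intersection $\{h\ge x\}$. Hence $\max h_\ep\downarrow\sup h$, and $\hat L^{[\ep]}_t$ decreases to the value $\hat L_t$ in \eqref{eq:lin}. Finally,
\[
\hat K^{[\ep]}_t=\min\Bigl\{\frac{\eta_t}\ep+\hat a_t-\hat L^{[\ep]}_t,\ \frac{1-\rho_t}\ep+\hat y^{[\ep]}_t\Bigr\},
\]
which gives the third equation in the limit. This proves (i) and (ii). All three convergences are monotone, so (iii) follows from Dini's theorem.
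\end{proof}

\begin{corollary}[Halfin--Whitt regime]\label{cor:HW}
Let $G$ have mean $1/\mu<\infty$. Let Assumption~\ref{asm:clt} hold with $a_t=\mu t$, $c_t=\mu\int_0^t\bar G(s)\,ds$ and $b_n/\sqrt n\to\hat\beta\in[0,\infty)$. Then $n^{-1/2}(N^n-n,L^n)\Rightarrow(\hat N,\hat L)$ in $\mathbb D^2$. The limit is the unique continuous pair such that
\[
\hat N=(\hat a-\hat L)-G*(\hat a-\hat L)-\hat c-\hat M+G*\hat N^+\le\hat\beta,
\]
where $\hat L$ is nondecreasing, starts at $0$, and increases only when $\hat N=\hat\beta$.
\end{corollary}
\begin{proof}
Here $c+G*a=a$ and $\beta=0$. So $K=y=a$, $L=\eta=0$, $\rho=1$ and $\Phi_t=[0,t]$. Thus \eqref{eq:lin} is the system \eqref{eq:map} with input $\hat z$, and its solution is continuous by Lemma~\ref{lem:map}(iv). Theorem~\ref{thm:clt}(iii) gives the convergence. The substitutions $\hat N=\hat a-\hat L-\hat y$ and $\hat K=\hat a-\hat L-\hat N^+$ show that \eqref{eq:map} is equivalent to the stated problem.
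\end{proof}

\section{Convergence of the Acceptance Probability}\label{sec:accept}

\subsection{Setup.}
\begin{assumption}\label{asm:pois}
Let Assumption~\ref{asm:gen} hold. In addition,
\begin{enumerate}[label=\roman*.]
\item $A^n$ is Poisson with rate $n\la$, where $\la$ is locally integrable;
\item $N^n_0$ is deterministic, $\bar N^n_0\to r_0$, and $\beta_n\to\beta\in[0,\infty)$;
\item the initial residual service times are i.i.d.\ with density $f$, and independent of $A^n$.
\end{enumerate}
\end{assumption}

An independent random $N^n_0$ with $\bar N^n_0\to r_0$ almost surely is covered by conditioning, since the exceptional times below depend only on the limiting data. Let $X$ be the fluid limit for the data \eqref{eq:data}, and put $r=\rho+\eta$. Let $p_n(t)=\PP(J^n_t=0)$. There is almost surely no jump at a fixed time, so the compensation formula gives
\begin{equation}\label{eq:EL}
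\E\bar L^n_t=\int_0^t\la(s)p_n(s)\,ds\to L_t,\quad\text{uniformly on }[0,T],
\end{equation}
where the convergence comes from Corollary~\ref{cor:rate}.

\subsubsection{Construction by chains}
Call the arrival times and the initial residual times \emph{roots}. To each root $\xi_0$ attach an independent renewal sequence $\xi_0<\xi_1<\cdots$ with increments of law $G$, called its \emph{chain}. Almost surely all chain points are distinct. Run the queue by the rule that a customer who enters service at $\xi_i$ departs at $\xi_{i+1}$. Every entry occurs at an arrival or a departure, so by induction it occurs at a chain point.

List the chain points in increasing order. The increment leaving a point is independent of the roots and of the increments leaving earlier points, and these determine whether the point is an entry. The construction therefore has the law required by Assumption~\ref{asm:gen}.

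The chain points have mean density at most $n\phi$, where
\[
\phi=\sum_{j\ge0}G^{*j}*(\la+f)\in L^1[0,T].
\]
Given a point of a chain in an interval $I\subset[0,T]$, the mean number of its points in $I$ from that one on is at most $U(T)$. So the number of points of a chain in $I$ has second moment at most $2U(T)$ times its mean. Consequently, if $Z$ counts a subfamily of points selected independently within each chain, then
\begin{equation}\label{eq:var}
\operatorname{Var}Z(I)\le2U(T)\,n\int_I\phi .
\end{equation}

\subsubsection{Fluid rates}
Since $\E\bar K^n(I)\le\int_I\phi$ and $\E\bar L^n(I)\le\int_I\la$, the limits $K$ and $L$ have densities $0\le k\le\phi$ and $0\le\ell\le\la$. Then $D$ has density $d=\rho_0f+G*k$. Define
\[
w(t)=\begin{cases}\min\{d(t)/\la(t),1\},&r_t=1+\beta\text{ and }\la(t)>0,\\1,&\text{otherwise.}\end{cases}
\]
We have $\rho=r\wedge1$, $r'=\la-\ell-d$ and $\rho'=k-d$, and $L$ is locally constant on $\{r<1+\beta\}$. The derivative of an absolutely continuous function vanishes almost everywhere on each level set. Hence, almost everywhere,
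\begin{equation}\label{eq:rates}
\ell=(1-w)\la,\qquad k=\la\text{ on }\{r<1\},\qquad k=d\le\la\text{ on }\{r=1\},\qquad k=d\text{ on }\{r>1\}.
\end{equation}
Almost everywhere on $\{\la>0\}$, the function $w$ is the acceptance function called $w$ or $w^3$ in \cite{WC1}.

We will repeatedly use the flow-balance inequality
\begin{equation}\label{eq:J}
J^n_t\ge D^n(s,t]-A^n(s,t],\qquad s\le t,
\end{equation}
which is an equality when $s$ is the time of the last loss in $(0,t]$. For given $t$, let $\Theta^t$ be the difference of independent Poisson processes with rates $d(t)$ and $\la(t)$. If $\la(t)>0$, the gambler's ruin formula gives
\begin{equation}\label{eq:ruin}
\PP\Bigl(\sup_{u\ge0}\Theta^t_u\ge j\Bigr)=\min\{d(t)/\la(t),1\}^j,\qquad j\ge1 .
\end{equation}

\subsection{Service Times with a Density.}
\begin{theorem}\label{thm:geom}
Let Assumption~\ref{asm:pois} hold, and let $G$ have a density $g$. Then
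\begin{enumerate}[label=(\roman*),wide,labelindent=0pt]
\item For almost every $t\in[0,T]$ with $\la(t)>0$, we have $\PP(J^n_t\ge j)\to w(t)^j$ for all $j\ge1$.
\item If $\la$ and $f$ are continuous on $[0,T]$, this holds at every $t\in(0,T]$ with $\la(t)>0$, except possibly where an overloaded period begins, that is, where $w(t)<1$ and $L_s=L_t$ for some $s<t$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $C^1$ functions $g_m\ge0$, compactly supported in $(0,\infty)$, with $\int|g-g_m|\le2^{-m}$. Let $\psi_m=|g-g_m|*\phi$. Since $\sum_m\|\psi_m\|_1<\infty$, we have $\psi_m\to0$ almost everywhere. Write $I_h=(t-h,t]$ and $\langle u\rangle_t=\limsup_{h\downarrow0}h^{-1}\int_{I_h}|u|$. Call $t>0$ \emph{regular} if $\la(t)>0$, $d(t)<\infty$, and
\begin{enumerate}[label=(\alph*)]
\item $\langle\la-\la(t)\rangle_t=\langle f-f(t)\rangle_t=0$ and $\langle\phi\rangle_t<\infty$;
\item $\psi_m(t)+\langle\psi_m\rangle_t\to0$ as $m\to\infty$;
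\item if $w(t)<1$, then $L_s<L_t$ for all $s<t$.
\end{enumerate}
By Lebesgue's differentiation theorem and \eqref{eq:rates}, almost every $t$ with $\la(t)>0$ is regular. In case (ii), $\phi$ is bounded and $\psi_m\le2^{-m}\|\phi\|_T$, so every time allowed there is regular.

Fix a regular $t$. If $r_t<1+\beta$, then $J^n_t\to\infty$ in probability by the fluid limit. We therefore assume $r_t=1+\beta$.

\step{Step 1: Windows of length $O(1/n)$.}
Let $\gamma^n(s)=\int g(s-u)\,d\bar K^n_u$, and define $\gamma^n_m$ in the same way from $g_m$. Integration by parts shows that $\gamma^n_m$ converges uniformly, in probability, to the continuous function $g_m*k$. Moreover $\E|\gamma^n-\gamma^n_m|\le\psi_m$ and $|g*k-g_m*k|\le\psi_m$. By (b), for each $u>0$,
\begin{equation}\label{eq:comp}
n\int_{I_{u/n}}\gamma^n\to u\,(g*k)(t)\quad\text{in probability.}
\end{equation}

Map each time $s\le t$ to $n(t-s)$. By (a), the images of $A^n$ and $D^{n,0}$ converge to independent Poisson processes with rates $\la(t)$ and $\rho_0f(t)$. For the other departures, let $\theta\ge0$ be a compactly supported step function on $[0,\infty)$. Put $\theta_n(s)=\theta(n(t-s))$ and
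\[
\pi_j=\E\bigl[1-e^{-\theta_n(\tau_j+V_j)}\mid\ch_{j-1}\bigr]=\int(1-e^{-\theta_n(s)})\,g(s-\tau_j)\,ds .
\]
As $G$ is uniformly continuous, the $\pi_j$ are bounded by constants tending to $0$. By \eqref{eq:comp}, $\sum_j\pi_j\to\kappa:=(g*k)(t)\int(1-e^{-\theta})$ in probability. The partial products of $e^{-\theta_n(\tau_j+V_j)}/(1-\pi_j)$ form an $(\ch_j)$-martingale. Stopped just before $\sum\pi_j$ exceeds $\kappa+1$, it is bounded uniformly for large $n$, and its mean given $\cg^n$ is $1$. Hence
\[
\E\bigl[e^{-\sum_j\theta_n(\tau_j+V_j)}\mid\cg^n\bigr]\to e^{-\kappa}\quad\text{in probability.}
\]
So the images of $A^n$ and $D^n$ converge to independent Poisson processes with rates $\la(t)$ and $d(t)$. These have no common points, and therefore, for each $R$,
\begin{equation}\label{eq:local}
\max_{0\le h\le R/n}\bigl(D^n(I_h)-A^n(I_h)\bigr)\Rightarrow\max_{u\le R}\Theta^t_u .
\end{equation}
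By \eqref{eq:J} and \eqref{eq:ruin}, $\liminf_n\PP(J^n_t\ge j)\ge w(t)^j$. This settles the case $w(t)=1$.

\step{Step 2: Longer windows.}
Suppose $d(t)<\la(t)$. Choose $\ep>0$ and $q>1$ with $q(d(t)+2\ep)<\la(t)-2\ep$. Mark each chain increment $v$ independently with probability $(1-g_m(v)/g(v))^+$. Let $Z$ count all chain points that end a marked increment. Then
\[
D^n(I_h)\le D^{n,0}(I_h)+\sum_j\1_{\{\tau_j+V_j\in I_h,\ V_j\text{ unmarked}\}}+Z(I_h).
\]
Center the first and third terms by their means. Center the $j$-th summand of the second by its conditional mean given $\ch_{j-1}$ and the marks of $V_1,\dots,V_{j-1}$. The centerings add up to at most $n\int_{I_h}(\bar S^n_0f+\gamma^n_m+\psi_m)$.

By (a) and (b), we can fix $m$ large and then $\delta$ small so that, with probability tending to one, this is at most $(d(t)+\ep)nh$ for all $h\le\delta$. We may also assume that $\int_{I_h}\la\ge(\la(t)-\ep)h$ and $\int_{I_h}\phi\le Ch$ for $h\le\delta$. Each centered term then has second moment at most $Cnh$, and so does $A^n(I_h)-\E A^n(I_h)$. For the second term this follows from orthogonality of martingale differences, and for the others from \eqref{eq:var}.

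Apply Chebyshev's inequality at all $h_i=q^iR/n\le\delta$, $i\ge0$. Outside an event of probability $C/R+o(1)$,
\[
D^n(I_{h_i})\le(d(t)+2\ep)nh_i\quad\text{and}\quad A^n(I_{h_i})\ge(\la(t)-2\ep)nh_i\quad\text{for all such }i.
\]
By monotonicity in $h$ and the choice of $q$, this implies $D^n(I_h)<A^n(I_h)$ for all $h\in[R/n,\delta/q]$.

\step{Step 3: The last loss.}
By (c) and the fluid limit, a loss occurs in $I_{\delta/q}$ with probability tending to one. Let $t-h$ be the last one. Then $D^n(I_h)-A^n(I_h)=J^n_t\ge0$, so Step~2 forces $h<R/n$. Thus $J^n_t$ equals the left side of \eqref{eq:local} outside an event of probability $C/R+o(1)$. Let $n\to\infty$ and then $R\to\infty$, and use \eqref{eq:ruin}.
\end{proof}

\subsection{Arbitrary Service Times.}
We need an occupation bound that is uniform over all departure schedules.

\begin{lemma}\label{lem:occ}
Let $\Pi$ be a unit-rate Poisson process, and let $v$ be a deterministic, nondecreasing, right-continuous, integer-valued function. Put $Y=v-\Pi$ and $\zeta=\inf\{u:Y_u<0\}$. There is an absolute constant $C$ such that $\E\int_0^\zeta\1_{\{Y_u\le B\}}\,du\le CB^2$ for all integers $B\ge1$.
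\end{lemma}
\begin{proof}
Let $P_u(B)=\PP(\zeta>u,\,Y_u\le B)$. Fix $u_0<\infty$ and put $\gamma=\sup_{B\ge1}B^{-2}\int_0^{u_0}P_u(B)\,du$, which is finite. For $u\ge B^2$ define
\[
\xi=\frac{\Pi_u-\Pi_{u-B^2}-B^2}B,\qquad q_j=\PP(\zeta>u-B^2,\ Y_u+B\xi\le jB),\qquad\pi_u=\PP(u-B^2<\zeta\le u).
\]
The variable $\xi$ is independent of the event defining $q_j$. It is centered with variance $1$, and $\E e^\xi\le e$. Hence $\PP(\xi\ge-2)\ge3/4$ and $\PP(\xi>j-1)\le e^{2-j}$. For each integer $m$, the central limit theorem gives $\kappa_m:=\inf_B\PP(\xi>m)>0$. Splitting according to the value of $Y_u+B\xi$, we obtain
\[
P_u(B)\le q_m+\sum_{j\ge m}e^{2-j}q_{j+1}.
\]
Intersecting the events defining $q_m$ and $q_{j+1}$ with $\{\xi>m\}$ and $\{\xi\ge-2\}$ respectively gives
\[
\kappa_mq_m\le\pi_u,\qquad\tfrac34q_{j+1}\le\pi_u+P_u((j+3)B).
\]
Now integrate in $u$, using $\int\pi_u\,du\le B^2$ and bounding $P_u(B)$ by $1$ for $u<B^2$. This yields
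\[
\gamma\le C_m+\tfrac43\gamma\sum_{j\ge m}e^{2-j}(j+3)^2,
\]
with $C_m$ depending only on $m$. For a large absolute $m$ we get $\gamma\le2C_m$. Let $u_0\to\infty$.
\end{proof}

\begin{theorem}\label{thm:L1}
Let Assumption~\ref{asm:pois} hold. Then, for every service distribution $G$ on $(0,\infty)$,
\[
\lim_{n\to\infty}\int_0^T\bigl|\PP(J^n_t>0)-w(t)\bigr|\la(t)\,dt=0 .
\]
\end{theorem}
\begin{proof}
Put $\ell_n=\la p_n$. By \eqref{eq:rates} we must show that $\|\ell_n-\ell\|_1\to0$. Passing to subsequences, we may assume that $b_n=b$ is constant or that $b_n\to\infty$.

\step{Part (i): Constant buffer.}
Fix $h>0$. Consider a second system, with $J'$ free places, whose data are $\la(\cdot-h)$ and $f(\cdot-h)$. In law it is the first system delayed by $h$, so its mean loss rate is $n\ell_n(\cdot-h)$. Couple the roots of the two systems maximally, and give common roots the same chain. The common arrivals are Poisson with rate $n\min\{\la,\la(\cdot-h)\}$. The mean number of roots in $[0,T]$ that are not common is at most $n\omega(h)$, where
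\[
\omega(h)=\|\la-\la(\cdot-h)\|_1+\|f-f(\cdot-h)\|_1 .
\]

Call an arrival, departure, entry or loss \emph{unmatched} if it occurs in only one system. Let $\Delta_A,\Delta_D,\Delta_K,\Delta_L$ count these events. The quantity $|J^n-J'|+\Delta_L$ is unchanged by matched arrivals and departures, and increases by at most one at unmatched ones. An unmatched departure is either an initial root that is not common, or the successor of an unmatched entry. Therefore
\begin{equation}\label{eq:mismatch}
\Delta_L\le\Delta_A+\Delta_D,\qquad\E\Delta_A+\E\Delta_D\le n\omega(h)+G*\E\Delta_K .
\end{equation}

To bound $\Delta_K$, let $\delta=n^{-1/2}$. Call a time a \emph{break} if it is a multiple of $\delta$, an unmatched arrival, departure or loss, or the end in either system of a service that began after time $0$ and lasted at most $\delta$. Use the filtration that reveals each common arrival when it occurs, all other roots at time $0$, and each chain together with its root. The successive breaks are stopping times, and the common arrivals are Poisson in this filtration.

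Let $s<s'$ be consecutive breaks. On $[s,s')$ the difference $J^n-J'$ is constant. If it is zero, there is no unmatched entry in $(s,s')$. Otherwise there is no loss in $(s,s')$, since a loss would be unmatched. Every departure in $(s,s')$ is of a customer already in service at $s$. So on $[s,s')$ the process $Y=\min\{J^n,J'\}\ge0$ equals a nondecreasing function known at time $s$, minus the number of common arrivals since $s$.

An arrival causes an entry exactly when it finds more than $b$ free places. A departure does so exactly when it finds fewer than $b$. Hence an unmatched entry in $(s,s')$ requires a downward jump of $Y$ from a level at most $b$, or an upward jump from a level below $b$. Change time so that the common arrivals have unit rate. By the compensation formula and Lemma~\ref{lem:occ}, the conditional mean number of these downward jumps is at most $C(b+1)^2$. The upward jumps outnumber them by at most $b$.

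Summing over breaks, $\E\Delta_K(t)$ is at most $C_b$ times the mean number of breaks in $[0,t]$. The short services contribute at most $2nG(\delta)\|\phi\|_1$ to that mean. With \eqref{eq:mismatch},
\[
\E\Delta_K\le C_b\bigl(1+T/\delta+2nG(\delta)\|\phi\|_1+2n\omega(h)+2\,G*\E\Delta_K\bigr).
\]
Now \eqref{eq:gronwall} and \eqref{eq:mismatch} give
\[
\|\ell_n-\ell_n(\cdot-h)\|_1\le n^{-1}\E\Delta_L(T)\le C\omega(h)+o(1),
\]
where $C$ and the $o(1)$ term do not depend on $h$. Let $\mathcal A_hu(t)=h^{-1}\int_{t-h}^tu$. By \eqref{eq:EL}, $\mathcal A_h\ell_n\to\mathcal A_h\ell$ uniformly. Hence
\[
\limsup_n\|\ell_n-\ell\|_1\le C\sup_{h'\le h}\omega(h')+\|\mathcal A_h\ell-\ell\|_1,
\]
and the right side vanishes as $h\downarrow0$.

\step{Part (ii): Growing buffer.}
Assume $b_n\to\infty$. In this part $I_t=(t-R/n,t]$, with $R$ fixed.

\step{Step 1: The level $n$ is rarely visited.}
Let $t$ be a Lebesgue point of $\la$ and $\phi$ with $\la(t)>0$. If $N^n_t\in\{n-1,n\}$, then one of the following occurs.
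\begin{enumerate}[label=(\alph*)]
\item There is a loss in $I_t$, and hence $D^n(I_t)\ge b_n$. This has probability at most $b_n^{-1}n\int_{I_t}\phi\to0$.
\item A service starts and ends in $I_t$. This has probability at most $G(R/n)\,n\int_{I_t}\phi\to0$.
\item $A^n(I_t)$ takes one of two values determined by $N^n_{t-R/n}$ and the departure times of the customers then in service. These are independent of the Poisson variable $A^n(I_t)$, so the probability is at most $C(n\int_{I_t}\la)^{-1/2}\to C(R\la(t))^{-1/2}$.
\end{enumerate}
As $R$ is arbitrary, $\PP(N^n_t\in\{n-1,n\})\to0$. Let $Z_n$ be the number of jumps of $N^n$ to or from level $n$ in $[0,T]$. Upcrossings and downcrossings alternate, so
\[
\E Z_n\le2+2n\int_0^T\la(t)\,\PP(N^n_t\in\{n-1,n\})\,dt=o(n).
\]

\step{Step 2: Systems without interaction.}
Choose integers $\nu_n\to\infty$ with $\nu_n/n\to0$ and $\E Z_n/\nu_n\to0$. Divide $(0,T]$ into $\nu_n$ equal cells $(s,s']$. Call a cell \emph{bad} if it contains a jump counted by $Z_n$. The total length of the bad cells tends to $0$ in probability. By \eqref{eq:var}, the numbers of chain points in the cells deviate from their means by a total of mean at most $C\sqrt{n\nu_n}=o(n)$. Since $\phi$ is integrable, the bad cells contain $o(n)$ chain points, in probability.

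Let $\si:(0,T]\to\{0,1\}$ be constant on cells. Define \emph{$\si$-departures} along each chain as follows. Initial roots are $\si$-departures. The successor of an arrival root $\xi$ is a $\si$-departure if $\si(\xi)=1$. The successor of a $\si$-departure $\xi$ is a $\si$-departure if $\si(\xi)=0$. There are no others. Fix $m$, and let $D^\si$ count the $\si$-departures among the points $\xi_0,\dots,\xi_m$ of all chains.

Let $\si_n$ be the random function equal to $\1_{\{N^n_s<n\}}$ on the cell $(s,s']$. In a cell that is not bad there are three possibilities. Either $N^n<n$ throughout and the entries occur exactly at the arrivals, or $N^n>n$ throughout and they occur exactly at the departures, or $N^n=n$ throughout and nothing happens. So along a chain that avoids the bad cells, the $\si_n$-departures are the true departures. Hence all but $o(n)$ points of $D^{\si_n}$ are true departures, in probability. Define
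\[
\chi^\si(t)=\1\bigl\{D^\si(t-h,t]\le A^n(t-h,t]\text{ for all }h\le R/n\bigr\}.
\]
By \eqref{eq:J}, $J^n_t=0$ implies $\chi^{\si_n}(t)=1$ unless $I_t$ contains one of the exceptional points. Thus, for any deterministic Borel sets $E_n\subset[0,T]$,
\begin{equation}\label{eq:dom}
\int_{E_n}\1_{\{J^n_t=0\}}\,dt\le\Psi^{\si_n}+o(1)\quad\text{in probability},\qquad\text{where }\Psi^\si=\int_{E_n}\chi^\si(t)\,dt .
\end{equation}

Let $\Sigma_n$ be the set of those $\si$ that equal $1$ on $\{r\le1-\ep_n\}$ and $0$ on $\{r\ge1+\ep_n\}$. By the fluid limit, we can choose $\ep_n\downarrow0$ so that $\PP(\si_n\in\Sigma_n)\to1$. Note that $|\Sigma_n|\le2^{\nu_n}=e^{o(n)}$.

\step{Step 3: The mean of $\Psi^\si$.}
For deterministic $\si\in\Sigma_n$, the mean density of $D^\si$ is $nd^\si_m$, where
\[
d^\si_0=\bar S^n_0f,\qquad d^\si_{i+1}=\bar S^n_0f+G*\bigl(\si\la+(1-\si)d^\si_i\bigr).
\]
By \eqref{eq:rates}, $k\le\si\la+(1-\si)d$ almost everywhere outside the set $\{0<|r-1|<\ep_n\}$, whose measure tends to $0$. Subtracting from $d=\rho_0f+G*k$, we get $(d-d^\si_{i+1})^+\le e_n+G*(d-d^\si_i)^+$, where $e_n$ does not depend on $\si$ and $\|e_n\|_1\to0$. Hence, uniformly on $\Sigma_n$,
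\begin{equation}\label{eq:deficit}
\|(d-d^\si_m)^+\|_1\le G^{*m}(T)\|d\|_1+o(1).
\end{equation}

Let $t$ be a Lebesgue point of $\la$, $d$ and $\phi$. The chains with two or more points in $I_t$ contribute on average at most $2G(R/n)\,n\int_{I_t}\phi\to0$ points there. Among the other chains, those with arrival roots contribute a Poisson process of arrivals and an independent Poisson process of $\si$-departures. Those with initial roots contribute an independent binomial process, which by (P5) is within $n(\int_{I_t}\phi)^2\to0$ of a Poisson process. So on $I_t$, uniformly in $\si$, the pair $(A^n,D^\si)$ is within $o(1)$ in total variation of independent Poisson processes with rates $n\la$ and $nd^\si_m$.

Adding departures at rate $n(d-d^\si_m)^+$ and then thinning produces the rate $nd$. Thinning departures cannot decrease $\chi^\si(t)$. With $q_R(t)=\PP(\max_{u\le R}\Theta^t_u=0)$, it follows that
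\[
\E\chi^\si(t)\le q_R(t)+n\int_{I_t}(d-d^\si_m)^++o(1).
\]
Integrate over $E_n$, using bounded convergence and \eqref{eq:deficit}. Uniformly on $\Sigma_n$,
\begin{equation}\label{eq:mean}
\E\Psi^\si\le\int_{E_n}q_R+R\,G^{*m}(T)\|d\|_1+o(1).
\end{equation}

\step{Step 4: A union bound.}
Adding or removing one chain changes $\Psi^\si$ by at most $(m+1)R/n$. Given $A^n_T$, the chains can be taken independent, so (P3) applies. The conditional mean of $\Psi^\si$ is Lipschitz in $A^n_T$ with constant $(m+1)R/n$. Together with the Chernoff bound for $A^n_T$, this gives, for every $\ep>0$,
\[
\PP(\Psi^\si>\E\Psi^\si+\ep)\le Ce^{-n/C},
\]
with $C$ independent of $n$ and $\si$. Since $|\Sigma_n|=e^{o(n)}$, with probability tending to one we have $\Psi^\si\le\E\Psi^\si+\ep$ for all $\si\in\Sigma_n$ simultaneously.

Take $E_n=\{p_n>q_R\}$. Then \eqref{eq:dom}, \eqref{eq:mean} and bounded convergence give
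\[
\limsup_n\|(p_n-q_R)^+\|_1\le R\,G^{*m}(T)\|d\|_1 .
\]
Letting $m\to\infty$ shows that $\|(p_n-q_R)^+\|_1\to0$ for every $R$. On $\{r=1+\beta,\ \la>0\}$ we have $q_R\downarrow1-w$ as $R\to\infty$, by \eqref{eq:ruin}. On $\{r<1+\beta\}$ we have $p_n\to0$. Hence $\|(\ell_n-\ell)^+\|_1\to0$. Finally $\int_0^T(\ell_n-\ell)\to0$ by \eqref{eq:EL}, so $\|\ell_n-\ell\|_1\to0$.
\end{proof}

\begin{remark}\label{rk:counter}
In \cite{WC1} the initial residual law $F^n$ need only converge uniformly to $F$. This is not enough for Theorems~\ref{thm:geom} and \ref{thm:L1}. Start the system full, and take $T=1$, $\la=2$, $G$ uniform on $[1,2]$ and $F$ uniform on $[0,1]$. Then $d=1$ and $w=1/2$. Let $F^n$ be uniform on $\{1/m,2/m,\dots,1\}$, where $m=\lfloor\sqrt n\rfloor$.

Fix $\ep\in(0,1/2)$. By Chernoff bounds, with probability tending to one the following hold for all $1\le i<m$. The number of departures at $i/m$ lies between $(1-\ep)n/m$ and $(1+\ep)n/m$. Fewer than $(1-\ep)n/m$ customers arrive in the next $(\frac12-\ep)/m$ time units, and more than $(1+\ep)n/m$ arrive in the next $(\frac12+\ep)/m$. So the system has free places in the first part of each period and is full in the last part. Hence $\int_0^1|\PP(J^n_t>0)-w(t)|\,dt\to1/2$.
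\end{remark}

\section{Conclusion}\label{sec:concl}
For every distribution of positive service times and every buffer size, the fluid approximation of a time-varying loss system has error of order $n^{-1/2}$, apart from the error in its data. When the inputs satisfy a functional central limit theorem, the rescaled error converges to the solution of \eqref{eq:lin}. Under Assumption~\ref{asm:pois}, the fluid acceptance function is the strong limit of the acceptance probability. This supports the staffing rule $\inf_tw(t)\ge1-\alpha$ of \cite{WC1}: when $G$ has a density, the rule keeps the limiting blocking probability at most $\alpha$ at almost every time with $\la(t)>0$.

We have not proved almost everywhere convergence of the acceptance probability when $G$ has no density, nor a rate in Theorem~\ref{thm:L1}. The dependence on $T$ in Theorem~\ref{thm:rate} is not claimed to be optimal.

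\end{document}
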